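# Large simple cycles in simplicial complexes: a short proof and the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meshulam, Newman and Rabinovich proved that the largest simple $d$-cycle in a simplicial complex has size at least of the order of the square root of the density. We give a short proof, using only elementary linear algebra, of a stronger bound that is linear in the density. One further counting lemma raises the bound to the $d$-th power of the density. This exponent is optimal, which answers their main open question.

## 1. Introduction

Fix a field $\mathbb F$, an integer $d\ge1$, and a finite $d$-dimensional simplicial complex $K$ with a nonzero $d$-cycle over $\mathbb F$. Let $f_i$ be the number of $i$-simplices of $K$. We call the $d$-simplices *faces* and the $(d-1)$-simplices *ridges*.

For a set $A$ of faces, let $\langle A\rangle$ be the span of the boundaries $\partial\sigma$, $\sigma\in A$, and let $r(A)=\dim\langle A\rangle$. Call $A$ *independent* if $r(A)=|A|$. A *simple $d$-cycle* is a $d$-cycle whose support is a minimal dependent set. Let $c(K)$ be the largest number of faces in a simple $d$-cycle.

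For nonempty $A$, define the *density* and the *maximum density* by
$$\rho(A)=\frac{|A|}{r(A)},\qquad \mu(A)=\max_{\emptyset\ne X\subseteq A}\rho(X).$$
Write $r(K)$ and $\mu(K)$ when $A$ is the set of all faces, and put $\gamma(K)=\lceil\mu(K)\rceil$. Then
$$\mu(K)\ \ge\ f_d/r(K)\ \ge\ f_d/f_{d-1}.$$

### Previous results

Erdős and Gallai [1] proved that, for $k\ge2$, an $n$-vertex graph with more than $k(n-1)/2$ edges has a cycle of length greater than $k$. In higher dimensions, the best result I know is the main theorem of Meshulam, Newman and Rabinovich [4, Theorems 9 and 10].

**Theorem MNR.** *If $f_d>\frac{d+1}{2}k(k+1)\,r(K)$, then $c(K)>k$. Moreover,*
$$c(K)\ge\sqrt{\gamma(K)/d}-1\qquad\text{and}\qquad c(K)\ge\sqrt{\frac{2}{d+1}\cdot\frac{f_d}{f_{d-1}}}-1.$$

Their proof, the only one I know, rests on a theorem of Seymour: contracting a largest circuit of a connected matroid decreases the size of a largest circuit. They iterate this to build a tree of minors. They then introduce a shadow closure and bound its growth along the tree by counting ridges and vertices in unions of cycles. They ask for the true order of the bound, which they place between $\gamma^{1/2}$ and $\gamma^d$.

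### What is new

**Theorem 1.** $c(K)\ge\mu(K)+1$.

This contains all of Theorem MNR. The hypothesis of its first assertion gives $c(K)>\mu(K)>k(k+1)\ge k$. The other two assertions follow from
$$c(K)\ge\gamma(K)\ge\sqrt{\gamma(K)}\ge\sqrt{f_d/f_{d-1}}.$$

Section 2 is the complete proof of Theorem 1. It is a single induction: deleting suitable faces through one ridge costs at most $1$ in density and gains at least one face for the cycle. It needs no contractions, decomposition tree or shadow estimates, and it uses neither Seymour's theorem nor any other cited result.

The rest of the paper is not needed for Theorem MNR. Section 3 estimates the cost of the same deletion more carefully and obtains the following.

**Theorem 2.** $c(K)\ge 2+\dfrac{\mu(K)^d-1}{d}$. *The exponent $d$ is best possible.*

Section 4 uses the same induction to improve the bound of [4] for matroids over finite fields.

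Two ingredients have precedents. Mathew, Newman, Rabinovich and Rajendraprasad [3] build large cycles in complete complexes by induction on acyclic fillings of arbitrary boundaries. Lemma 3 below is a cocircuit-deletion step, in the spirit of the work of Lemos and Oxley [2] on the largest circuit through an element of a connected matroid.

## 2. Proof of Theorem 1

**Components.** A nonempty set $A$ of faces is *connected* if it has no partition into nonempty sets $A_1,A_2$ with $\langle A_1\rangle\cap\langle A_2\rangle=0$. By splitting repeatedly, any set $H$ of faces can be partitioned into connected sets $B_1,\dots,B_m$, its *components*, with $\langle H\rangle=\bigoplus_i\langle B_i\rangle$. Both size and rank add over the components. Hence
$$\text{every nonempty $H$ has a component $B$ with }\rho(B)\ge\rho(H).\tag{1}$$

**Fillings.** A *filling* of a vector $b$ in $A$ is an independent set $F\subseteq A$ such that $b=\sum_{\sigma\in F}\lambda_\sigma\partial\sigma$ with every $\lambda_\sigma\neq0$. Expanding in a basis shows that every $b\in\langle A\rangle$ has a filling, which is empty if $b=0$.

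For nonempty $A$, let $\ell(A)\ge1$ be the largest integer such that *every* nonzero $b\in\langle A\rangle$ has a filling in $A$ with at least $\ell(A)$ faces. Then
$$c(K)\ge\ell(A)+1.\tag{2}$$
This is clear if $\ell(A)=1$. Otherwise take $\sigma\in A$ and a filling $F$ of $\partial\sigma$ with $|F|\ge\ell(A)\ge2$. Expansions in an independent set are unique, so $\sigma\notin F$ and $F\cup\{\sigma\}$ is a minimal dependent set.

**Lemma 3.** *Let $A$ be connected, and let $b\in\langle A\rangle$ be a nonzero vector whose largest filling in $A$ has $\ell(A)$ faces. Let $H\subseteq A$ be maximal subject to $b\notin\langle H\rangle$. Then $\ell(A)\ge\ell(B)+1$ for every component $B$ of $H$.*

*Proof.* Put $R=H\setminus B$. Note that $H\neq A$ and that the sum $\mathbb Fb\oplus\langle B\rangle\oplus\langle R\rangle$ is direct. By maximality of $H$, for each $\sigma\in A\setminus H$ we can write
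$$b=\lambda_\sigma\partial\sigma+x_\sigma+y_\sigma,\qquad x_\sigma\in\langle B\rangle,\quad y_\sigma\in\langle R\rangle .$$
Since $b\notin\langle H\rangle$, we have $\lambda_\sigma\ne0$ and $\partial\sigma\notin\langle H\rangle$.

If every $x_\sigma$ were zero, then $\langle A\setminus B\rangle\subseteq\mathbb Fb\oplus\langle R\rangle$ would meet $\langle B\rangle$ only in $0$. This is impossible because $A$ is connected. So fix $\sigma$ with $x_\sigma\ne0$.

Take a filling $F_1$ of $x_\sigma$ in $B$ with $|F_1|\ge\ell(B)$, and any filling $F_2$ of $y_\sigma$ in $R$. Since $\partial\sigma\notin\langle B\rangle\oplus\langle R\rangle$, the set $\{\sigma\}\cup F_1\cup F_2$ is independent. It is therefore a filling of $b$ with at least $\ell(B)+1$ faces. ∎

*Proof of Theorem 1.* By (1), some connected set of faces has density $\mu(K)$. By (2), it thus suffices to prove that
$$\ell(A)\ge\rho(A)\quad\text{for every connected }A.$$
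We use induction on $|A|$. Since $\ell(A)\ge1$, we may assume that $|A|>r(A)$.

Choose $b$ as in Lemma 3, and a ridge $\tau$ whose coefficient in $b$ is nonzero. The faces of $A$ that do not contain $\tau$ do not span $b$. Extend them to a maximal $H\subseteq A$ with $b\notin\langle H\rangle$.

Fix a vertex $v\in\tau$. Every $\sigma\in A\setminus H$ contains $v$, and its ridge $\sigma\setminus\{v\}$ lies in no other face containing $v$. So $A\setminus H$ is independent, and $|A\setminus H|\le r(A)$. Hence $H\ne\emptyset$ and
$$\rho(H)\ge\frac{|A|-r(A)}{r(A)}=\rho(A)-1.$$
By (1), $H$ has a component $B$ with $\rho(B)\ge\rho(A)-1$. Lemma 3 and the induction hypothesis give
$$\ell(A)\ge\ell(B)+1\ge\rho(B)+1\ge\rho(A).\qquad∎$$

## 3. The optimal exponent

For a set $X$ of faces and a set $\eta$ of vertices, write $X_\eta=\{\sigma\in X:\eta\subseteq\sigma\}$. The next lemma bounds the fraction of a densest set that can pass through one ridge.

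**Lemma 4.** *If $\rho(X)=\mu(X)=\mu$, then $|X_\tau|\le\mu^{-d}|X|$ for every ridge $\tau$.*

*Proof.* Let $\eta$ be a set of vertices, and let $v$ be a vertex outside $\eta$. For $\sigma\in X_{\eta\cup\{v\}}$, the ridge $\sigma\setminus\{v\}$ contains $\eta$, so it lies in no face of $X\setminus X_\eta$. It also lies in no other face of $X_{\eta\cup\{v\}}$. Thus adding the faces of $X_{\eta\cup\{v\}}$ to $X\setminus X_\eta$ one at a time raises the rank at every step, and
$$r(X)\ge r(X\setminus X_\eta)+|X_{\eta\cup\{v\}}|.$$
Multiply by $\mu$, and use $\mu\, r(X)=|X|$ and $\mu\, r(X\setminus X_\eta)\ge|X\setminus X_\eta|$. This gives
$$|X_\eta|\ge\mu\,|X_{\eta\cup\{v\}}|.$$
Now start from $\eta=\emptyset$ and add the $d$ vertices of $\tau$ one at a time. ∎

*Proof of Theorem 2.* Statement (1) also holds with $\mu$ in place of $\rho$. Indeed, the size and rank of a subset of $H$ add over its intersections with the components of $H$. By (2), it therefore suffices to prove that
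$$\ell(A)\ge1+\frac{\mu(A)^d-1}{d}\quad\text{for every connected }A.$$

We use induction on $|A|$. Put $\mu=\mu(A)\ge1$, and choose $b$, $\tau$ and $H$ as in the proof of Theorem 1. If $H=\emptyset$, then $A$ is independent, so $\mu=1$ and the claim holds.

Otherwise take $X\subseteq A$ with $\rho(X)=\mu$. Then $\mu(X)=\mu$ and $X\setminus X_\tau\subseteq H$, so Lemma 4 gives
$$(1-\mu^{-d})\,|X|\le|X\setminus X_\tau|\le\mu(H)\,r(X).$$
Thus $\mu(H)\ge\mu(1-\mu^{-d})$. By Bernoulli's inequality,
$$\mu(H)^d\ge\mu^d(1-d\mu^{-d})=\mu^d-d.$$
Take a component $B$ of $H$ with $\mu(B)=\mu(H)$. Lemma 3 and the induction hypothesis give
$$\ell(A)\ge\ell(B)+1\ge2+\frac{\mu^d-d-1}{d}=1+\frac{\mu^d-1}{d}.$$

For optimality, let $K$ be the complete $d$-complex on $n\ge d+2$ vertices, as in [4]. The faces through a fixed vertex form a basis, so $r(K)=\binom{n-1}{d}$. Hence $\mu(K)\ge\binom n{d+1}/\binom{n-1}d=n/(d+1)$, while
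$$c(K)\le r(K)+1\le\frac{(d+1)^d}{d!}\,\mu(K)^d+1.\qquad∎$$

Taking $n=\lceil(d+1)t\rceil$ in this example determines the order of growth asked for in [4]. Over every field, and for $t\ge2$, the least value of $c(K)$ among $d$-complexes with $\mu(K)\ge t$ is $\Theta_d(t^d)$.

## 4. Matroids over finite fields

The paper [4] also has an inequality for abstract matroids, its Theorem 5, which we neither use nor reprove. It has two applications there. The first, [4, Theorem 8], is a weaker form of Theorem MNR. The second, [4, Corollary 6], states that $\gamma(M)\le q^{\binom{c(M)}2}$ for a simple $\mathbb F_q$-representable matroid $M$. Our induction improves this too.

The definitions above, statements (1) and (2), and Lemma 3 apply unchanged to any finite dependent set of nonzero vectors in place of the boundaries $\partial\sigma$.

**Proposition 5.** *Let $M$ be a finite dependent set of nonzero, pairwise nonparallel vectors over $\mathbb F_q$. Then $\gamma(M)\le q^{c(M)-2}$.*

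*Proof.* By (1) and (2), it suffices to show that $\rho(A)\le q^{\ell(A)-1}$ for every connected $A\subseteq M$. We use induction on $|A|$. The case $|A|=1$ is clear, so let $|A|\ge2$. Then $r(A)\ge2$.

Choose $b$ as in Lemma 3. A uniformly random linear functional $\varphi$ on $\langle A\rangle$ with $\varphi(b)=1$ vanishes on any given vector not parallel to $b$ with probability $1/q$. So some such $\varphi$ vanishes on at least $(|A|-1)/q$ elements of $A$. Extend these to a maximal $H\subseteq A$ with $b\notin\langle H\rangle$. Then
$$\rho(H)\ge\frac{|A|-1}{q\,(r(A)-1)}\ge\frac{\rho(A)}q.$$
Take a component $B$ of $H$ as in (1). The induction hypothesis and Lemma 3 give $\rho(A)\le q\rho(B)\le q^{\ell(B)}\le q^{\ell(A)-1}$. ∎

For $k\ge3$, the projective geometry of rank $k-1$ over $\mathbb F_q$ has $c(M)=k$ and density at least $q^{k-2}/(k-1)$. So Proposition 5 is tight up to a factor of $c(M)-1$.
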